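\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Regularity of the Tian-Yau Green's functions on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a Fano manifold with no K\"ahler-Einstein metric, the normalized potentials of the continuity method are known to subconverge in $L^1$ to a function with logarithmic poles along a subvariety $V$. We prove that off $V$ the convergence holds in $W^{2,p}\cap C^\alpha$, and that for every finite $q$ the limit is $W^{2,q}$ off a larger subvariety. We also disprove, in every dimension at least three, the guess of McCleerey-Tosatti that the limit is smooth off $V$, and we show that $p$ and $\alpha$ must degenerate as the dimension grows.
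\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
Throughout, $X$ is a Fano manifold of dimension $n$ that carries no K\"ahler-Einstein metric, and $\omega$ is a K\"ahler metric in $2\pi c_1(X)$. Write $\Ric(\omega)-\omega=\ddbar F$ with $\int_Xe^F\omega^n=\int_X\omega^n$. The continuity method is the family of equations
\begin{equation}\label{ma}
\omega_t^n=e^{F-t\vp_t}\omega^n,\qquad \omega_t=\omega+\ddbar\vp_t>0,
\end{equation}
which say that $\Ric(\omega_t)=t\omega_t+(1-t)\omega$. They can be solved for $0\leq t<R$, where $R=R(X)\leq 1$ is the greatest Ricci lower bound \cite{Sz}, and the solutions blow up as $t\to R$. Choose $t_i\to R$ such that the functions $\hat\vp_i=\vp_{t_i}-\sup_X\vp_{t_i}$ converge in $L^1(X)$. Call the $\omega$-psh limit $\rho$, and set $\omega_i=\omega_{t_i}$ and $\omega_\rho=\omega+\ddbar\rho$.

Tian-Yau \cite{TY} predicted that $\rho$ behaves like a pluricomplex Green's function. Nadel \cite{Na} and Tosatti \cite{To} showed that the volume forms $\omega_i^n$ tend to zero away from a subvariety, and the prediction was then proved by McCleerey-Tosatti \cite[Theorem 1.1]{MT}. They showed that $\rho$ differs by a bounded function from
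\begin{equation}\label{model}
\psi=\frac1m\log\sum_j\lambda_j^2|S_j|^2_{h^m},\qquad S_j\in H^0(X,K_X^{-m}),
\end{equation}
where $h$ is a metric on $K_X^{-1}$ with curvature $\omega$, and that $\omega_\rho^n=0$ in the sense of Bedford-Taylor off the subvariety $V=\{\rho=-\infty\}$. They also proved that the image $Y$ of the rational map $\Phi$ defined by the sections $\lambda_jS_j$ has dimension less than $n$. The convergence in their theorem is in $L^1$, and the regularity it gives on $X\backslash V$ is local boundedness. In \cite[Section 5]{MT} they ask how regular $\rho$ is, and guess that it is smooth on $X\backslash V$.

Our first result strengthens both the convergence and the regularity.

\begin{theorem}\label{main}
There are $p>1$ and $\alpha>0$, depending only on $n$, such that the following hold for all $X,\omega,t_i,\rho$ as above.
\begin{itemize}
\item[(a)] $\hat\vp_i\to\rho$ strongly in $W^{2,p}_{\rm loc}(X\backslash V)$ and in $C^\alpha_{\rm loc}(X\backslash V)$. In particular $\omega_i\to\omega_\rho$ in $L^p_{\rm loc}(X\backslash V)$.
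\item[(b)] One can choose $\psi$ so that $\rho-\psi$ extends to a function of class $W^{2,p}\cap C^\alpha$ on every smooth modification of $X$ on which $\Phi$ is holomorphic. Moreover $\omega_\rho\geq c\,\Phi^*\omega_{FS}$ on $X\backslash V$ for some $c>0$, and $\ker\omega_\rho=\ker d\Phi$ almost everywhere.
\item[(c)] For every $q<\infty$ there is a proper subvariety $V_q\supset V$ of $X$ such that $\rho\in W^{2,q}_{\rm loc}(X\backslash V_q)$. In particular, for every $\gamma<1$ the function $\rho$ is $C^{1,\gamma}$ on a nonempty Zariski open set.
\end{itemize}
\end{theorem}

Thus the homogeneous Monge-Amp\`ere equation holds pointwise almost everywhere, and the rank of $\omega_\rho$ is exactly $\dim Y$. Our second result disproves the guess of \cite{MT}. It shows that $V$ has to be enlarged in (c), and that no H\"older or Sobolev exponent works in (a) for all dimensions.

\begin{theorem}\label{counter}
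(a) Let $X$ be the blowup of $\mathbb{CP}^1\times\mathbb{F}_1$ along $\{0\}\times C$, where $C\subset\mathbb{F}_1$ is a torus-invariant curve with $C^2=1$. Then $R=160/181$, and for every torus-invariant $\omega$ no limit $\rho$ belongs to $W^{2,9}_{\rm loc}(X\backslash V)$. In particular $\rho$ is not $C^{1,1}$ on $X\backslash V$. Examples with the same failure of regularity exist in every dimension $n\geq3$.

(b) Given $p>1$ and $\alpha>0$, there is a toric Fano manifold such that, for every torus-invariant $\omega$, no limit $\rho$ belongs to $W^{2,p}_{\rm loc}(X\backslash V)$ or to $C^\alpha_{\rm loc}(X\backslash V)$.
\end{theorem}

\begin{remark}
By Datar-Sz\'ekelyhidi \cite{DSz}, the spaces $(X,\omega_i)$ subconverge to a normal projective variety $W$. Compact subsets of $X\backslash V$ collapse into $Y\subset W$, and $Y$ can lie entirely in the metric singular set, as it does in our examples. So estimates on the almost regular set, such as the convergence of the inverse metrics in \cite{LS2}, do not give Theorem \ref{main}. The closest earlier estimate is the uniform H\"older bound for K\"ahler potentials of Guo-Ko\l odziej-Song-Sturm \cite{GKSS} (see also \cite{GSS}), from which the $C^\alpha$ statements can also be deduced. The new content of Theorem \ref{main} is the control of second derivatives. Theorem \ref{counter} builds on Li's description \cite{Li1,Li2} of the toric continuity method modulo automorphisms.
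\end{remark}

\begin{remark}
We do not decide whether $\rho$ is independent of the sequence $t_i$, which is also asked in \cite{MT}. We also do not know whether $\rho$ is always smooth on some Zariski open set, or what the best exponents are in a given dimension.
\end{remark}

In section \ref{sectp} we use the partial $C^0$ estimate to build K\"ahler potentials and holomorphic functions at all small scales. In section \ref{sectd} these give a reverse H\"older inequality for the restriction of $\omega_t$ to any small holomorphic disc, and parts (a) and (b) of Theorem \ref{main} follow. In section \ref{sectv} we show that the volume density of $W$ is lower semicontinuous in the Zariski topology. In section \ref{sectq} we show that discs along which the density is almost constant are almost flat, which gives (c). Section \ref{sectt} contains the examples.

\section{The partial $C^0$ estimate and local potentials}\label{sectp}
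Put $L=K_X^{-1}$ and $h_t=he^{-\vp_t}$. Distances are normalized so that $\ddbar|z|^2$ induces the Euclidean distance on $\mathbb{C}^n$, and in this section $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$. We write $d_x=d(x,\cdot)$ and
$$\mu=(\omega_t/2\pi)^n,\qquad \theta(x,r)=r^{-2n}\mu(B(x,r)).$$
We only consider $t\geq R/2$. Fano $n$-folds form a bounded family \cite{KMM}, so $R\geq c(n)>0$ by \cite{Ti}. Hence the diameter and Sobolev constant of $\omega_t$ are bounded in terms of $n$. The ratio $\theta(x,r)$ is nonincreasing in $r$, and is bounded below for $r\leq1$.

We use the partial $C^0$ estimate \cite{DS,Sz2,LS} in the form of \cite[Theorem 1.5]{Zh}. There are $m_0$ and $C$, depending only on $n$, such that for all $k\in m_0\mathbb{N}$ the Bergman density of $(L^k,h_t^k)$, computed with the metric $k\omega_t$, lies between $C^{-1}$ and $C$.

Let $s=s_{x,k}$ be the peak section of $L^k$ at $x$. It has unit $L^2$ norm, and $\langle\sigma,s\rangle_{L^2}=\sigma(x)/s(x)$ for all holomorphic $\sigma$. In the metric $k\omega_t$ we have
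\begin{equation}\label{peak}
|s(x)|\geq C^{-1},\qquad |s|+|\nabla s|\leq Ce^{-d_x/C}.
\end{equation}
The decay follows from the usual Combes-Thomas argument. By Bochner-Kodaira, the operator $\dbar+\dbar^*$ on $L^k$-valued $(0,*)$-forms has kernel $H^0(X,L^k)$ and no other spectrum in $(-1,1)$. For large $C$, conjugating it by $e^{d_x/C}$ changes it by an operator of norm at most $1/4$. Integrating the resolvent over $|z|=1/2$ shows that the Bergman projection $\Pi$ satisfies $\|e^{d_x/C}\Pi e^{-d_x/C}\|\leq2$. The local mean value and gradient estimates for holomorphic sections then give \eqref{peak}.

Next we recall the limit space \cite{DSz}, \cite[Theorem 1.1]{LS}. After passing to a subsequence, there is $m\in m_0\mathbb{N}$ with the following properties. The embeddings $\Phi_i:X\to\mathbb{CP}^{N-1}$ given by orthonormal bases of $H^0(X,L^m)$ for $h_{t_i}^m$ and $\omega_i$ are uniformly Lipschitz. They converge to a homeomorphism from the Gromov-Hausdorff limit of $(X,\omega_i)$ onto a normal projective variety $W$, with which we identify the limit. Finally, $\Phi_i(X)\to W$ as cycles, and hence smoothly along $W_{\rm reg}$.

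As in \cite[Sections 2 and 3]{MT}, we take these bases of the form $c_i\lambda_{j,i}S_{j,i}$. Here $\{S_{j,i}\}_j$ is orthonormal for $h^m$ and $\omega$, and $1=\lambda_{1,i}\geq\dots\geq\lambda_{N,i}>0$. We may assume that $S_{j,i}\to S_j$ and $\lambda_{j,i}\to\lambda_j$. This defines $\psi$ and $\Phi$, and $\Phi_i\to\Phi$ locally uniformly on $X\backslash V$. In particular $Y\subset W$. We have
$$\hat\vp_i=\frac1m\log\sum_j\lambda_{j,i}^2|S_{j,i}|^2_{h^m}+\phi_i,$$
where $-m\phi_i$ is the logarithm of the Bergman density, up to a bounded constant. The $\phi_i$ are uniformly bounded and uniformly Lipschitz for $\omega_i$, so they subconverge to some $\phi\in C^0(W)$. Put $\omega_\infty=\frac1m\omega_{FS}+\ddbar\phi$. Then $\hat\vp_i\to\rho$ locally uniformly on $X\backslash V$, and on this set
\begin{equation}\label{key}
\rho=\psi+\phi\circ\Phi,\qquad \omega_\rho=\Phi^*\omega_\infty .
\end{equation}
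The volume measures converge to $\mu=(\omega_\infty/2\pi)^n$, which does not charge proper subvarieties. Indeed, they converge on $W_{\rm reg}$ because the potentials converge uniformly, and $W_{\rm reg}$ carries the full mass. For $y\in W$ we define $\theta(y,r)$ as before, and we put $\theta(y)=\lim_{r\to0}\theta(y,r)$.

From now on $(M,\omega_M)$ stands for either $(X,\omega_t)$ or $(W,\omega_\infty)$. A \emph{potential} on an open subset of $M$ is a continuous function $u$ with $\ddbar u=\omega_M$.

\begin{lemma}\label{local}
There are $r_0,C>0$ depending only on $n$ such that, for $x\in M$ and $r\leq r_0$:
\begin{itemize}
\item[(a)] There is a potential $u$ on $B(x,r)$ with $|u|\leq Cr^2$.
\item[(b)] If $\eta>0$ and $x',x''\in B(x,r)$ satisfy $d(x',x'')\geq\eta r$, then there is a holomorphic function $g$ on $B(x,r)$ with $\ddbar|g|^2\leq\omega_M$ and $|g(x')-g(x'')|\geq c(n,\eta)r$.
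\end{itemize}
\end{lemma}

\begin{proposition}\label{cone}
For every $\ve>0$ there is $\delta>0$ with the following property. If $r\leq\delta$ and $\theta(x,\delta r)-\theta(x,r/\delta)<\delta$, then there is a potential $u>0$ on $B(x,r)\subset M$ such that $|u-d_x^2|\leq\ve r^2$ and $\log u$ is psh.
\end{proposition}

At a fixed point of $W$ the hypothesis of Proposition \ref{cone} holds for all small $r$. The constructions in \cite{DS,LS} give almost Gaussian sections after passing to a further power of the line bundle. We need them at the given scale, so we show that the peak section is itself almost Gaussian.

It is enough to prove both statements on $(X,\omega_t)$. The functions constructed are uniformly Lipschitz and pass to the limit. Moreover, a continuous function which is holomorphic (or psh) on the regular part of a normal space is holomorphic (or psh) everywhere \cite{De}.

\begin{proof}[Proof of Lemma \ref{local}]
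By \eqref{peak} we can choose $k\in m_0\mathbb{N}$ comparable to $r^{-2}$ with $C^{-1}\leq|s_{x,k}|\leq C$ on $B(x,r)$. For (a), take $u=-k^{-1}\log|s_{x,k}|^2$. For (b), put
$$g'=s_{x',lk}/s_{x,k}^l,\qquad g''=s_{x'',lk}/s_{x,k}^l.$$
If $l=l(n,\eta)$ is large, \eqref{peak} gives $|g'(x')g''(x'')-g'(x'')g''(x')|\geq c_l>0$. Both functions are bounded by $C_l$, so one of them takes values at $x'$ and $x''$ that differ by a definite amount. Its gradient is at most $C_l/r$, and we multiply it by $r/C_l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cone}]
Choose $k\in m_0\mathbb{N}$ with $1\leq kr^2\leq2$, work in the metric $k\omega_t$, and let $s=s_{x,k}$. Fix a large $\Lambda$. We write $o(1)$ for quantities which tend to zero when first $\delta\to0$ and then $\Lambda\to\infty$. By Cheeger-Colding \cite{CC}, on $B(x,3\Lambda)$ there is a function $b$ with $\Delta b=n$, $|\nabla b|\leq C\Lambda$ and
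$$\sup|b-d_x^2|+\int\Big(|\nabla(b-d_x^2)|^2+|\nabla\nabla b|^2\Big)\to0\quad\text{as }\delta\to0.$$
Here $\nabla\nabla b$ is the $(2,0)$-part of the Hessian. Let $\xi^j=g^{j\bar l}\partial_{\bar l}b$. Let $\chi$ be a cutoff function with bounded gradient, equal to $1$ on $B(x,\Lambda)$ and supported in $B(x,2\Lambda)$. All terms below that contain $\nabla\chi$ are $o(1)$, by \eqref{peak}.

Since $\nabla_{\bar l}\nabla_js=-g_{j\bar l}s$, we have $\nabla_{\bar l}(\nabla_\xi s+bs)=(\nabla_{\bar l}\xi^j)\nabla_js$. So the section $\sigma=\chi(\nabla_\xi s+bs)$ satisfies
$$\|\sigma-\Pi\sigma\|_{L^2}\leq\|\dbar\sigma\|_{L^2}=o(1).$$
For each fixed $\tau\in(0,1)$ the mean value inequality gives
$$|\Pi\sigma(x)|^2\leq C\fint_{B(x,\tau)}|\sigma|^2+o(1)\leq C\tau^2+o(1).$$
Hence $\langle\sigma,s\rangle_{L^2}=\Pi\sigma(x)/s(x)=o(1)$. Integration by parts gives $\int\chi\,\xi^j\partial_j|s|^2=-n+o(1)$, so this says that $\int\chi b|s|^2=n+o(1)$. We also have $\int|\nabla s|^2=n$, and $|\partial b|^2-b=o(1)$ in $L^1$. Therefore
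\begin{equation}\label{gauss}
\int\chi\,|\nabla s+s\,\partial b|^2=n-2n+n+o(1)=o(1).
\end{equation}
Thus the gradient of $e^b|s|^2$ is $o(1)$ in $L^2(B(x,5))$. By the Poincar\'e inequality and the Lipschitz bound for $e^{d_x^2}|s|^2$, the potential $u=-\log(|s|^2/|s(x)|^2)$ satisfies $u=d_x^2+o(1)$ uniformly on $B(x,4)$.

Bochner's formula and $\Ric\geq0$ give $\Delta|\partial u|^2\geq n=\Delta u$. So $|\partial u|^2-u$ is subharmonic. It is $o(1)$ in $L^1(B(x,4))$ by \eqref{gauss}, and hence it is at most $o(1)$ on $B(x,2)$. After adding $\ve/2$ to $u$ we have $|\partial u|^2\leq u-\ve/4$, so $\log u$ is psh. It remains to divide by $k$.
\end{proof}

\section{Holomorphic discs}\label{sectd}
For a disc $D\subset\mathbb{C}$, let $\tau D$ be the concentric disc with $\tau$ times the radius. Given a holomorphic map $f:D\to M$, put $\ell(D)=\mathrm{diam}f(D)$. On discs, $\Delta$ is the Euclidean Laplacian.

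\begin{proposition}\label{disc}
There are $p_0\in(1,2)$ and $C$, depending only on $n$, with the following property. If $D$ has radius $s$ and $\ell(D)<r_0$, then $f^*\omega_M=w\sqrt{-1}d\zeta\wedge d\bar\zeta$ for a function $w$, and
\begin{equation}\label{rh}
\int_{\frac12D}w\leq C\ell(D)^2,\qquad \frac{\ell(\frac12D)^2}{s^2}+\Big(\fint_{\frac12D}w^{p_0}\Big)^{1/p_0}\leq C\fint_Dw.
\end{equation}
\end{proposition}

We call $w$ the density of $f$. Applying \eqref{rh} on small subdiscs shows that $f$ is locally H\"older continuous with exponent $1-1/p_0$, with a bound in terms of $\int_Dw$.

\begin{proposition}\label{strong}
Let $\iota:D\to X\backslash V$ be holomorphic. Let $w_i$ be its density as a map to $(X,\omega_i)$, and let $w$ be the density of $f=\Phi\circ\iota:D\to W$. Then $w_i\to w$ in $L^1_{\rm loc}(D)$. Moreover, for every $a\in W$ the function $d_a\circ f$ is in $W^{1,2}_{\rm loc}$, and
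\begin{equation}\label{speed}
|\nabla(d_a\circ f)|\leq\sqrt w\quad\text{a.e.}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{disc}]
Let $\nu$ be the positive measure $\frac14\Delta(u\circ f)$, where $u$ is any potential, and let $w$ be the density of its absolutely continuous part. Apply Lemma \ref{local} with $r$ slightly larger than $\ell(D)$. Part (a) gives
\begin{equation}\label{cacc}
\nu(\tfrac12D)\leq C\ell(D)^2.
\end{equation}
If $\ell(\frac12D)>\eta\ell(D)$, part (b) gives a holomorphic function $g\circ f$ with $|(g\circ f)'|\leq\sqrt w$ a.e., whose oscillation on $\frac12D$ is at least $c(n,\eta)\ell(D)$. By the mean value inequality for $(g\circ f)'$, we get in all cases
\begin{equation}\label{absorb}
\ell(\tfrac12D)\leq\eta\,\ell(D)+C_\eta s^{-1}\int_D\sqrt w.
\end{equation}
Both inequalities also hold on every subdisc.

To absorb the first term on the right of \eqref{absorb}, let $S<\infty$ be the supremum of $s'\ell(D')$ over all discs $D'$ with $2D'\subset D$, where $s'$ is the radius of $D'$. Any two points of $D'$ are joined by a chain of $16$ discs $D''$ of radius $s'/8$ centered in $D'$. Each has $4D''\subset D$, so $\ell(2D'')\leq4S/s'$. Applying \eqref{absorb} to the discs $2D''$ gives
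$$S\leq64\eta S+64C_\eta\int_D\sqrt w.$$
With $\eta=1/128$ we obtain $\ell(\frac12D)\leq Cs\fint_D\sqrt w$, which implies the diameter bound in \eqref{rh}. Together with \eqref{cacc} it gives
$$s^{-2}\nu(\tfrac14D)\leq C\Big(\fint_D\sqrt w\Big)^2,$$
again on every subdisc. In particular $\nu(\frac14D)\leq C\int_Dw$, so a covering argument shows that $\nu$ is absolutely continuous. The last display is then a weak reverse H\"older inequality for $\sqrt w$, and Gehring's lemma \cite[Chapter V]{Gi} gives the $L^{p_0}$ bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strong}]
The maps $\iota:D\to(X,\omega_i)$ converge locally uniformly to $f$. So by \eqref{rh} the $w_i$ are bounded in $L^{p_0}_{\rm loc}$, and by \eqref{key} they converge weakly to $w$. Let $e$ be a weak limit in $L^2_{\rm loc}$ of a subsequence of $\sqrt{w_i}$. Then $e^2\leq w$. Passing to the limit in the corresponding inequality on $(X,\omega_i)$, we get $|\nabla(d_a\circ f)|\leq e$ for all $a\in W$. It suffices to show that $w\leq e^2$ a.e., since weak convergence together with convergence of norms gives $\sqrt{w_i}\to\sqrt w$ in $L^2_{\rm loc}$.

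Suppose that $0$ is a Lebesgue point of $e$ and $w$. For $|\zeta|<1$ and small $s$ put $v_s(\zeta)=s^{-1}d(f(0),f(s\zeta))$. By \eqref{rh} we have $v_s\leq C|\zeta|$ with $C$ independent of $s$. Also $|\nabla v_s|\leq e(s\zeta)$. So along a sequence $s\to0$ the functions $v_s$ converge in $L^2$ to a Lipschitz function $v$ with $v(0)=0$ and $|\nabla v|\leq e(0)$.

Proposition \ref{cone} at $f(0)$ gives potentials $u_s$ such that $s^{-2}u_s(f(s\zeta))-v_s(\zeta)^2\to0$ uniformly. The Laplacian of the first term is $4w(s\zeta)$. Hence $\Delta v^2=4w(0)$, and the mean of $v^2$ over the circle $|\zeta|=\tau$ is $w(0)\tau^2$. Since $0\leq v\leq e(0)|\zeta|$, we conclude that $w(0)\leq e(0)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a) and (b)]
Fix $1<p<p_0$ and $0<\alpha<2-2/p_0$. The limit $\rho$ is given, so it is enough to prove convergence along a subsequence of any subsequence. We may thus use the setting of section \ref{sectp}.

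On a small coordinate polydisc in $X\backslash V$, apply Proposition \ref{disc} to all the coordinate discs. It shows that $\partial_j\partial_{\bar j}\hat\vp_i$ is locally bounded in $L^{p_0}$ on every disc in the $j$-th direction, uniformly in the disc and in $i$. By Proposition \ref{strong}, Fubini's theorem and dominated convergence, $\partial_j\partial_{\bar j}\hat\vp_i\to\partial_j\partial_{\bar j}\rho$ in $L^1_{\rm loc}$, and hence in $L^p_{\rm loc}$. Summing over $j$ and using the Calder\'on-Zygmund estimate gives convergence in $W^{2,p}_{\rm loc}$. The Sobolev embedding in two real dimensions bounds $\hat\vp_i$ in $C^{2-2/p_0}$ in each variable separately, hence jointly. This proves (a).

If $\Phi$ is holomorphic on a smooth modification of $X$, we apply Proposition \ref{disc} with $M=W$ to the coordinate discs of that modification. In the same way we get $\phi\circ\Phi\in W^{2,p}\cap C^\alpha$, and this function is $\rho-\psi$ by \eqref{key}. The uniform Lipschitz bound $\Phi_i^*\omega_{FS}\leq C\omega_i$ gives $\Phi^*\omega_{FS}\leq C\omega_\rho$, so $\ker\omega_\rho\subset\ker d\Phi$ a.e. The reverse inclusion follows from \eqref{key} wherever $\Phi$ is a submersion to $Y_{\rm reg}$.
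\end{proof}

\section{The volume density of the limit space}\label{sectv}
The goal of this section is the following.

\begin{proposition}\label{zar}
The function $\theta:W\to(0,1]$ is lower semicontinuous in the Zariski topology.
\end{proposition}

We first describe the measure $\mu$ (compare \cite{DSz}). The embedding $\Phi_i$ identifies $L^m$ with $\mathcal{O}(1)$, so it gives a nowhere vanishing section $\sigma_i$ of $K_X^m\otimes\mathcal{O}(1)$. Using the Fubini-Study metric on $\mathcal{O}(1)$ we get a volume form $|\sigma_i|^{2/m}$. By the partial $C^0$ estimate it is comparable to $e^{F-\vp_{t_i}}\omega^n$. Also $e^{-m\vp_{t_i}}$ is comparable to $\sum_j|S_{j,i}|^2_{h_{t_i}^m}$. So after multiplying $\sigma_i$ by a constant, \eqref{ma} gives
$$\omega_i^n\simeq\Big(\sum_j\nu_{j,i}^2\frac{|z_j|^2}{|z|^2}\Big)^{-(1-t_i)/m}|\sigma_i|^{2/m},\qquad \nu_{j,i}=\frac{\lambda_{N,i}}{\lambda_{j,i}}\leq1,$$
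with uniform constants. We may assume that $\nu_{j,i}\to\nu_j$. Let $\mathfrak{a}$ be the ideal sheaf on $W$ generated by the $\nu_jz_j$. It is nonzero, since $\nu_N=1$ and $z_N$ is a limit of sections of unit norm.

The volume bound shows that the $\sigma_i$ subconverge on $W_{\rm reg}$ to a holomorphic section $\sigma$. This is not identically zero, because $\mu$ does not charge the zero set of $\mathfrak{a}$. By Hurwitz's theorem it vanishes nowhere. Thus $K_W$ is $\mathbb{Q}$-Cartier and
\begin{equation}\label{meas}
\mu\simeq|\mathfrak{a}|^{-2c}|\sigma|^{2/m},\qquad c=(1-R)/m.
\end{equation}
Since $\Ric(\omega_i)\geq0$, in charts on $W_{\rm reg}$ the density of $\mu$ has the form $e^{-\chi}$ with $\chi$ psh.

For a prime divisor $E$ over $W$ put $A(E)=A_W(E)-c\,\ord_E\mathfrak{a}$, where $A_W$ is the log discrepancy. Near a general point of $E=\{z_1=0\}$ the density of $\mu$ is comparable to $|z_1|^{2A(E)-2}$. As $\mu$ is finite, the pair $(W,\mathfrak{a}^c)$ is klt. If the center of $E$ is a point $y$, put
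$$\vol(E)=\lim_{j\to\infty}\frac{n!}{j^n}\dim\mathcal{O}_y/\{f\ |\ \ord_Ef\geq j\}>0.$$

\begin{lemma}\label{nvol}
For every $y\in W$ we have $n^n\theta(y)=\inf_EA(E)^n\vol(E)$, where $E$ ranges over the prime divisors over $W$ with center $y$.
\end{lemma}

The right hand side is Li's normalized volume \cite{Li3,LX}. For limits of K\"ahler-Einstein manifolds the identity is due to Hein-Sun and Li-Xu \cite{HS,LX2}. We have no upper Ricci bound, so we give a direct proof. Its first half is modelled on \cite{BeBe,Fu,Liu}. The use of convexity to pass to a limit in the second half is borrowed from \cite{BBJ}. We need three groups of known facts.

\medskip
\noindent\emph{Mean values.} Let $\Omega\ni y$ be a Stein open set, relatively compact in an affine chart of $W$. Let $f$ be holomorphic on $\Omega$ with $f(y)=1$. If $B(y,r)\Subset\Omega$ and $|f|\leq K$ on this ball, then
\begin{equation}\label{mean}
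r^{-2n}\int_{B(y,r)}|f|^2d\mu\geq C^{-1},\qquad r^{-2n}\int_{B(y,r)}|f|^2d\mu\geq\theta(y)-2K\big(\theta(y)-\theta(y,r)\big),
\end{equation}
with $C$ independent of $f$ and $K$. Indeed, $f$ extends to an ambient neighborhood of $\Omega$ \cite{Siu}, so it is a locally uniform limit of holomorphic functions on open subsets of $(X,\omega_i)$. The first inequality is the limit of the usual mean value inequality. By Laplacian comparison, $r^{-2n}\int_{B(x,r)}v$ is nonincreasing in $r$ when $v\geq0$ is harmonic. Apply this to $K-\mathrm{Re}f$ and use $|f|^2\geq2\,\mathrm{Re}f-1$ to get the second inequality.

\medskip
\noindent\emph{Convexity.} Let $\psi_\sigma$, $\sigma\geq0$, be bounded functions on $\Omega$, uniformly Lipschitz in $\sigma$, such that $\psi_{\mathrm{Re}\,\sigma}(x)$ is psh in $(x,\sigma)$. Then
\begin{equation}\label{conv}
I(\sigma)=\inf\Big\{\int_\Omega|f|^2e^{-\psi_\sigma}d\mu\ \Big|\ f\in\mathcal{O}(\Omega),\ f(y)=1\Big\}\quad\text{is log-concave.}
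\end{equation}
To see this, remove from $\Omega$ a hypersurface containing its singular locus. This leaves a Stein manifold, with the same $L^2$ holomorphic functions by \eqref{meas} and normality. There the logarithm of the Bergman kernel is convex in $\sigma$ by Berndtsson's theorem \cite{Be,GZ}. The kernel is continuous on $\Omega$, and its value at $y$ is $1/I(\sigma)$.

\medskip
\noindent\emph{Envelopes.} Write $L=\frac1m\mathcal{O}(1)$ on $W$. For a $k\omega_\infty$-psh function $g$ let $\MA(g)=(2\pi)^{-n}(k\omega_\infty+\ddbar g)^n$ be the non-pluripolar product. Let $\mathcal{E}$ be the Monge-Amp\`ere energy. It is increasing and concave, has derivative $\MA$, and $\mathcal{E}(0)=0$. Let $P(f)$ be the regularized upper envelope of the $k\omega_\infty$-psh functions below $f$. Generic Lelong numbers are normalized by $\ord_E\log|f|^2=\ord_Ef$. The following facts are from \cite{BB,BEGZ}, applied on a resolution of $W$.
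\begin{itemize}
\item[(E1)] If $g\leq g'$ are $k\omega_\infty$-psh on an open set, then $\MA(g)\leq\MA(g')$ on $\{g=g'\}$.
\item[(E2)] If $f$ is bounded and lower semicontinuous, then $\MA(P(f))$ is carried by $\{P(f)=f\}$. If $f$ and $a$ are continuous, then $\frac{d}{ds}\mathcal{E}(P(f+sa))=\int a\,\MA(P(f+sa))$.
\item[(E3)] If $\ord_Eg\geq\tau$, then $\int\MA(g)\leq\vol(kL-\tau E)$. If $kL-\tau E$ is big, there is a largest such function $g_\tau\leq0$. It attains equality, and $\MA(g_\tau)$ is carried by $\{g_\tau=0\}$.
\end{itemize}
Finally, if $E$ has center $y$, counting the conditions imposed on sections gives
\begin{equation}\label{count}
\vol(kL-\tau E)\geq k^nL^n-\tau^n\vol(E).
\end{equation}
Equality holds if $k=m$ and $\tau\leq\ord_E\mathfrak{m}_y$, because $H^0(W,\mathcal{O}(j))$ surjects onto $\mathcal{O}_y/\mathfrak{m}_y^j$.

\begin{proof}[Proof of Lemma \ref{nvol}]
Write $\theta=\theta(y)$.

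\medskip
\noindent\emph{Step 1: every $E$ with center $y$ satisfies $A(E)^n\vol(E)\geq n^n\theta$.} Put $\lambda=(\theta/\vol(E))^{1/n}$. Fix $s>0$ and a large integer $\Lambda$, and let $\mathcal{T}=\{0,1/\Lambda,2/\Lambda,\dots,\Lambda\}$. In this step $o(1)$ refers to letting first $k\to\infty$ and then $\Lambda\to\infty$. Proposition \ref{cone} gives a potential $u$ on $\{kd_y^2<4\Lambda\}$ with $ku=kd_y^2+o(1)$. The set $\Omega=\{ku<\Lambda\}$ is Stein, since it has a continuous strictly psh exhaustion function. Apply \eqref{conv} to
$$\psi_\sigma=ku+\max_{\tau\in\mathcal{T}}(g_\tau+\sigma\tau),$$
noting that $\psi_0=ku$.

Near a general point of $E=\{z_1=0\}$ we have $\psi_\sigma\leq C$ on $\{|z_1|^2<e^{-\sigma}\}$, with $C$ independent of $\sigma$. Each competitor $f$ equals $1$ on $E$. Averaging $|f|^2$ over circles in $z_1$ gives $I(\sigma)\geq C^{-1}e^{-\sigma A(E)}$ for large $\sigma$. By log-concavity,
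\begin{equation}\label{slope}
I(s)\geq e^{-sA(E)}I(0).
\end{equation}

We now estimate both sides. Testing with $f=1$ shows that $k^nI(0)$ is bounded. By the mean value inequality, the minimizer for $I(0)$ is then bounded on $\{kd_y^2<\Lambda/2\}$ independently of $k$. So the second inequality in \eqref{mean} gives
$$k^nI(0)\geq\theta\int_0^{\Lambda/2}a^ne^{-a}da-o(1)=n!\,\theta-o(1).$$
Next let $\tau^*(x)$ be the largest $\tau\in\mathcal{T}$ with $g_\tau(x)=0$, so that $\psi_s\geq ku+s\tau^*$. By (E1), (E3) and \eqref{count}, we have $k^n\mu(\tau^*<\tau)\leq\tau^n\vol(E)$ for $\tau\in\mathcal{T}$. Also $k^n\mu(kd_y^2<a)\leq\theta a^n$. Testing with $f=1$ and using the Hardy-Littlewood rearrangement inequality,
$$k^nI(s)\leq\int_0^\infty e^{-(v/\theta)^{1/n}-s(v/\vol(E))^{1/n}}dv+o(1)=\frac{n!\,\theta}{(1+s\lambda)^n}+o(1).$$
Now \eqref{slope} gives $sA(E)\geq n\log(1+s\lambda)$. Letting $s\to0$ we get $A(E)\geq n\lambda$.

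\medskip
\noindent\emph{Step 2: an energy bound.} From now on $k=m$. Fix a small $\ve>0$, and put $\kappa=e^\ve/(1-2\ve)$ and $B_j=B(y,e^{-j/2})$. Let $u_j$ be potentials on $B_j$ given by Proposition \ref{cone}, with $|u_j-d_y^2|=o(e^{-j})$ as $j\to\infty$. For $j\geq j_0$ the set $\Omega_j=\{u_j<e^{-j-\ve}\}$ is relatively compact in $B_j$. Define $a_j=0$ outside $\Omega_j$, and
$$a_j=\max\Big\{\frac{\log u_j+j+\ve}{1-2\ve},-1\Big\}\quad\text{on }\Omega_j.$$
Then $a_j$ is continuous on $W$ and psh on $\Omega_j$, and it equals $-1$ on $\overline{B}_{j+1}$ if $j_0$ is large. For $0\leq s\leq1$ we claim that
\begin{equation}\label{mass}
\int_{\Omega_j}\MA(sa_j)\leq(m+s\kappa e^j)^n\mu(\Omega_j)\leq(me^{-j}+s\kappa)^n\theta.
\end{equation}
Indeed, $mu_j+sa_j$ is a function of $u_j$ whose slope at $u_j=e^{-j-\ve}$ is $m+s\kappa e^j$. Given any larger slope $\lambda$, continue this function linearly with slope $\lambda$ from a value just below $e^{-j-\ve}$. The result is still psh, being locally a maximum of psh functions. By Stokes' theorem its mass on $\Omega_j$ is $\lambda^n\mu(\Omega_j)$. This proves \eqref{mass}.

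Let $f_J=\sum_{j_0\leq j<j_0+J}a_j$, which equals $-J$ on $K_J=\overline{B}_{j_0+J}$. The function $f_{j-j_0}$ is constant on $\Omega_j$. So (E1) and (E2) give $\MA(P(f_{j-j_0}+sa_j))\leq\MA(sa_j)$ on $\Omega_j$. Integrating the derivative formula in (E2), and using \eqref{mass}, we obtain
\begin{equation}\label{energy}
-\mathcal{E}(P(f_J))\leq\frac{\kappa^n\theta}{n+1}J+C.
\end{equation}

For integers $0\leq T\leq J$ let $P_T=P(-T\mathbf{1}_{K_J})$ and $M_T=\int_{K_J}\MA(P_T)$. By concavity and (E2),
$$\mathcal{E}(P_{T+1})-\mathcal{E}(P_T)\leq\int(P_{T+1}-P_T)\MA(P_T)\leq-M_T.$$
Since $P_J\geq P(f_J)$, the sum $\sum_{T<J}M_T$ is at most the right hand side of \eqref{energy}. Fix $\theta'>\kappa^n\theta$. Then there is $s_0>0$ such that, for each large $J$, some $T=T_J\in[s_0J,J]$ satisfies $M_T\leq\theta'(T/J)^n$. Denote the corresponding function $P_T$ by $v_J$.

\medskip
\noindent\emph{Step 3: a function with a pole at $y$.} Let $\gamma=\log d_{FS}(y,\cdot)^2-m\phi-C$, where $d_{FS}$ is the chordal distance. This function is $m\omega_\infty$-psh. For large $C$ it satisfies $\gamma\leq-J\mathbf{1}_{K_J}$ for all $J$, so $\gamma\leq v_J\leq0$. Along a subsequence $T_J/J\to s>0$, and $v_J\to G$ in $L^1$ and a.e., where $G$ is $m\omega_\infty$-psh and $G\geq\gamma$. We claim that
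\begin{equation}\label{G}
\int\MA(G)\geq m^nL^n-\theta's^n,\qquad \int e^{-\lambda G}d\mu=\infty\quad\text{for all }\lambda>n/s.
\end{equation}

The functions $G_J=(\sup_{J'\geq J}v_{J'})^*$ decrease to $G$. On the set $\{v_J=0\}$ we have $\MA(v_J)\leq\MA(G_J)\leq m^n\mu$ by (E1). By (E2) this set has $\MA(v_J)$-mass at least $m^nL^n-M_{T_J}$. So for each open neighborhood $U$ of $y$,
$$\int_{W\backslash U}\MA(G_J)\geq m^nL^n-M_{T_J}-m^n\mu(U).$$
Since $G$ is locally bounded away from $y$, the Bedford-Taylor convergence theorem gives the first claim.

For the second claim, fix a small Stein neighborhood $\Omega$ of $y$ with a bounded potential $u$. Apply \eqref{conv} to $\psi_\sigma=\lambda(mu+\max\{v_J,-\sigma\})$. The first inequality in \eqref{mean} gives $I(0)\geq C^{-1}$ and $I(T_J)\geq C^{-1}e^{\lambda T_J-nJ}$, with $C$ independent of $J$. By log-concavity, $I(\sigma)\geq C^{-1}e^{\sigma(\lambda-nJ/T_J)}$ for $\sigma\leq T_J$. Test with $f=1$ and let $J\to\infty$ to get
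$$\int_\Omega e^{-\lambda\max\{G,-\sigma\}}d\mu\geq C^{-1}e^{\sigma(\lambda-n/s)}.$$
Letting $\sigma\to\infty$ proves \eqref{G}.

The valuative criterion for integrability \cite{BFJ}, applied on a log resolution of the klt pair $(W,\mathfrak{a}^c)$, says that $e^{-\lambda G}\in L^1(\mu)$ if $\sup_E\lambda\,\ord_EG/A(E)<1$. So for every $\lambda>n/s$ there is $E$ with $A(E)\leq\lambda\tau$, where $\tau=\ord_EG$. Since $G\geq\gamma$, the center of $E$ is $y$ and $\tau\leq\ord_E\mathfrak{m}_y$. By (E3), \eqref{G} and the equality case of \eqref{count}, we have $\tau^n\vol(E)\leq\theta's^n$. Hence $A(E)^n\vol(E)\leq(\lambda s)^n\theta'$. Let $\lambda\to n/s$, then $\theta'\to\kappa^n\theta$, and then $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zar}]
Let $H_1,\dots,H_l$ be general members of the linear system of hyperplane sections that generates $\mathfrak{a}$. Put $\Delta_l=\frac{c_l}{l}\sum_jH_j$, where $c_l\geq0$ are rational and $c_l\to c$. For any $E$, all but at most $N$ of the $H_j$ satisfy $\ord_EH_j=\ord_E\mathfrak{a}$. Since $(W,\mathfrak{a}^c)$ is klt, there is $C$ with $\ord_EH\leq CA(E)$ for all $E$ and all hyperplane sections $H$. So the log discrepancies of $(W,\Delta_l)$ equal $(1+o(1))A(E)$, uniformly in $E$.

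Thus $(W,\Delta_l)$ is klt for large $l$, and by Lemma \ref{nvol} its normalized volume at $y$ tends to $n^n\theta(y)$ uniformly on $W$. The normalized volume of a klt pair is Zariski lower semicontinuous in the point, by Blum-Liu \cite[Theorem 1]{BL}. This property passes to uniform limits.
\end{proof}

\section{Regularity on a Zariski open set}\label{sectq}
We return to discs of the form $f=\Phi\circ\iota$, with $\iota:D\to X\backslash V$ holomorphic.

\begin{lemma}\label{flat}
For every $\eta>0$ there is $\delta>0$ with the following property. Suppose that $\ell(D)<r_0$, and that for some $r_1\leq1$ we have $\int_Dw\leq\delta r_1^2$ and $\theta(y)-\theta(y,r_1)<\delta$ for all $y\in f(D)$. Then
\begin{equation}\label{cp}
\fint_{\frac12D}(w-4\bar w)_+\leq\eta\,\bar w,\qquad\text{where }\bar w=\fint_Dw.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $f_j$, defined on the unit disc $D$, with $\delta_j\to0$. Rescale the metric of $W$ so that $\bar w_j=1$. The scale factors and the rescaled radii $r_1$ tend to infinity. By \eqref{rh}, a subsequence of the $f_j$ converges locally uniformly to a map $f$ into a pointed limit of the rescaled spaces. We may also assume that $w_j\to w$ weakly in $L^{p_0}_{\rm loc}$ and $\sqrt{w_j}\to e$ weakly in $L^2_{\rm loc}$, so that $e^2\leq w$.

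By Cheeger-Colding \cite{CC}, the limit space is a metric cone with respect to each point of $f(D)$. By cone splitting \cite{CN}, its set of vertices is isometric to a Euclidean space. So we may regard $f$ as a map to $\mathbb{R}^l$. Proposition \ref{cone} and \eqref{speed} give, for every $a\in f(D)$,
$$\Delta|f-a|^2=4w,\qquad \big|\nabla|f-a|\big|\leq e.$$
Subtracting the first equation for two points $a,a'$ shows that $\langle f,a-a'\rangle$ is harmonic. Hence $f$ is harmonic and $w=\frac12|\nabla f|^2$. In particular $w$ is subharmonic, so $w\leq4$ on $\frac12D$.

Now use the second inequality for $a$ in a countable dense subset of $f(D)$. Since $f$ is smooth, letting $a$ approach $f(\zeta)$ from each tangent direction shows that the operator norm of $df$ is at most $e$ a.e. Therefore $w\leq\|df\|^2\leq e^2\leq w$. It follows that $w_j\to w$ strongly in $L^1(\frac12D)$, so \eqref{cp} holds for large $j$. This is a contradiction.
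\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
We use the real variable theorem of Caffarelli-Peral \cite{CP}, in the form of \cite[Section 4.2]{Sh} applied to $\sqrt w$. Given $q<\infty$, there are $\eta,C>0$ such that any integrable $w\geq0$ which satisfies \eqref{cp} on every subdisc of $D$ obeys
$$\Big(\fint_{\frac14D}w^q\Big)^{1/q}\leq C\fint_Dw.$$
Let $\delta$ be given by Lemma \ref{flat} for this $\eta$. Put $\theta_Y=\sup_Y\theta$ and
$$Y_q=\{y\in Y\ |\ \theta(y)\leq\theta_Y-\delta\},\qquad V_q=V\cup\Phi^{-1}(Y_q).$$
By Proposition \ref{zar}, $Y_q$ is a proper subvariety of $Y$. Hence $V_q$ is a proper subvariety of $X$.

Let $x\notin V_q$, and choose $r_1\leq1$ with $\theta(\Phi(x),r_1)>\theta_Y-\delta$. Since $\theta(\cdot,r_1)$ is continuous, we have $\theta(y)-\theta(y,r_1)<\delta$ for all $y\in Y$ near $\Phi(x)$. By \eqref{rh}, the other hypotheses of Lemma \ref{flat} hold for all coordinate discs in a small polydisc around $x$, and for all their subdiscs. So near $x$ the densities of these discs are uniformly bounded in $L^q$. By Fubini's theorem the Laplacian of $\rho$ is in $L^q$ near $x$, and hence $\rho\in W^{2,q}$ there.
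\end{proof}

\section{The toric examples}\label{sectt}
Let $X$ be toric, with anticanonical polytope $P=\{\ell_a\geq0\}$, where $\ell_a=1+\langle v_a,\cdot\rangle$. Let $D_a$ be the toric divisors and $b$ the barycenter of $P$, and assume that $b\neq0$. By \cite{Li1},
$$R=1/\max_a\ell_a(b)<1.$$
Let $I$ be the set of indices at which the maximum is attained. A lattice point $p\in P$ gives a section $s_p$ of $L$ with divisor $\sum_a\ell_a(p)D_a$.

Let $\omega$ be torus-invariant. In the coordinates $\xi_j=\log|z_j|^2$ it has a convex potential
\begin{equation}\label{u0}
u_0=\log\sum_{p\in P\cap\mathbb{Z}^n}e^{\langle p,\xi\rangle}+\chi,\qquad \chi\in C^\infty(X).
\end{equation}
After adding a constant to $u_0$, equation \eqref{ma} for $t>0$ becomes $\det D^2u_t=e^{-w_t}$, where $u_t=u_0+\vp_t$ and $w_t=tu_t+(1-t)u_0$. Let $\xi_i$ be the minimum point of $w_{t_i}$, and let $g_i$ be the element of the complex torus that translates by $\xi_i$. The next lemma is proved in \cite{Li1,Li2} for a particular Fubini-Study metric. We include the argument for general invariant $\omega$.

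\begin{lemma}\label{toric}
The set $Q=\{p\in P\ |\ \ell_a(p)=0\text{ for all }a\in I\}$ is a nonempty face. After passing to a subsequence,
\begin{equation}\label{xi}
\xi_i=-\sum_{a\in I}s_{a,i}v_a+\eta_i,
\end{equation}
where $s_{a,i}\to+\infty$ and $\eta_i$ converges. Moreover $g_i^*\omega_i=\omega+\ddbar\hat\phi_i$, where $\hat\phi_i$ converges uniformly to a solution of
\begin{equation}\label{lim}
(\omega+\ddbar\hat\phi)^n=e^{-R\hat\phi}\Big(e^{\chi\circ\Psi}\sum_{p\in Q\cap\mathbb{Z}^n}c_p|s_p|_h^2\Big)^{-(1-R)}e^F\omega^n.
\end{equation}
Here $c_p>0$, and $\Psi=\lim g_i$ on the open orbit.
\end{lemma}

\begin{proof}
The estimates of Wang-Zhu \cite{WZ} say that $|w_{t_i}(\xi_i)|\leq C$ and $w_{t_i}(\xi_i+\xi)\geq C^{-1}|\xi|-C$. So the functions $e^{-w_{t_i}(\xi_i+\cdot)}$ subconverge in $L^1(\mathbb{R}^n)$. We may also assume that the points of $X$ with coordinates $z=e^{\xi_i/2}$ converge to a point in the orbit of some face $Q'$. Then \eqref{xi} holds with $I$ replaced by $I'=\{a\ |\ \ell_a|_{Q'}=0\}$. For each $\xi$, the point $\nabla u_0(\xi_i+\xi)$ converges to a point in the relative interior of $Q'$.

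The identity $\int\nabla w_t\,e^{-w_t}d\xi=0$ gives
$$t\,\ell_a(b)+\frac{1-t}{\vol(P)}\int_{\mathbb{R}^n}\ell_a(\nabla u_0)e^{-w_t}d\xi=1.$$
Along $t_i$, the integral tends to zero if and only if $a\in I'$. Since $R<1$, it follows that $I'=I$ and $Q'=Q$.

Let $U_i=u_{t_i}(\xi_i+\cdot)-u_{t_i}(\xi_i)$. Its Legendre transform $U_i^*$ has minimum $0$, and
$$\int_P|\nabla U_i^*|^{n+1}=\int_{\mathbb{R}^n}|\xi|^{n+1}e^{-w_{t_i}(\xi_i+\xi)}d\xi\leq C.$$
By Morrey's inequality, $U_i^*$ subconverges uniformly on $P$. Hence $\hat\phi_i=U_i-u_0$ subconverges uniformly on $X$. By \eqref{u0} and \eqref{xi}, the functions $u_0(\xi_i+\cdot)-u_0(\xi_i)$ converge locally uniformly to $\log\sum_{p\in Q\cap\mathbb{Z}^n}c_pe^{\langle p,\xi\rangle}+\chi\circ\Psi$, with $c_p>0$. After absorbing a constant in the $c_p$, this gives \eqref{lim} on the open orbit. Neither side charges its complement.
\end{proof}

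The idea is now to arrange that the solution of \eqref{lim} has a cone singularity along a divisor which crosses the image of $\lim g_i^{-1}$.

For $r\geq1$ and $k\geq0$, let $B_{r,k}$ be the $\mathbb{CP}^r$-bundle that compactifies $\mathcal{O}(-k)^{\oplus r}\to\mathbb{CP}^{rk}$. It is a toric Fano manifold with polytope
$$\Big\{(p,q)\in\mathbb{R}^r_{\geq0}\times\mathbb{R}^{rk+1}_{\geq0}\ \Big|\ x:=\sum p_j\leq r+1,\ \sum q_j=1+kx\Big\}.$$
The functions $\ell_a$ are the $p_j$, the $q_j$ (when $k\geq1$), and $r+1-x$. The zero section $Z$ corresponds to $x=0$, and the divisor at infinity $H$ to $x=r+1$.

Take $B=B_{r,k}$ and $B'=B_{r',k'}$ with $r'\geq r$. Use primes for the objects on $B'$, and put $y=r'+1-x'$. Let $X$ be the blowup of $B\times B'$ along $Z\times H'$. The exceptional divisor has $\ell_a=x+y-r$. At each vertex of the product polytope, $x+y$ is either $0$ or at least $r+1$. So $X$ is Fano, and its polytope is the product polytope cut by $x+y\geq r$. We keep the names $H,H'$ for the divisors of $X$ corresponding to $x=r+1$ and $y=0$.

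\begin{proposition}\label{crit}
Suppose that $I$ consists exactly of the facets $p_1=0,\dots,p_r=0$, and put $\beta=1-(1-R)r$. Then $0<\beta<1$. No limit $\rho$ is in $W^{2,q}_{\rm loc}(X\backslash V)$ for $q\geq1/(1-\beta)$, or in $C^\alpha_{\rm loc}(X\backslash V)$ for $\alpha>2\beta$.
\end{proposition}

\begin{proof}
We have $Q=\{x=0\}$, which corresponds to the strict transform of $Z\times B'$. This strict transform is isomorphic to $Z\times B'$. Up to a torus translation, $\Psi$ is the composition $X\to B\times B'\to Z\times B'$, so it extends holomorphically to $X$. It is also the map defined by the sections $s_p$ with $p\in Q$, so the movable part of this linear system has no base points. The fixed part is
$$\sum_a\big(\min_Q\ell_a\big)D_a=(r+1)H+rH'.$$
Therefore $\hat\omega=\omega+\ddbar\hat\phi$ solves
$$\hat\omega^n=\frac{e^{-R\hat\phi}\,dV}{|s_H|^{2(1-R)(r+1)}|s_{H'}|^{2(1-R)r}},$$
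where $dV$ is a smooth positive volume form. The total mass is finite, so $(1-R)(r+1)<1$, and in particular $0<\beta<1$. The divisor $H+H'$ has simple normal crossings. By Guenancia-P\u{a}un \cite[Theorem A]{GP}, a bounded solution of such an equation defines a metric uniformly equivalent to the model cone metric.

Let $X^\circ=(B\backslash Z)\times B'\subset X$, with projection $\pi$ to $B'$. Let $\omega_\beta$ be a model metric on $B'$ with cone angle $2\pi\beta$ along $H'$. Then $\hat\omega\geq c\,\pi^*\omega_\beta$ on each compact subset of $X^\circ$.

By \eqref{xi}, up to a convergent sequence in the torus, $g_i^{-1}$ acts trivially on $B'$ and multiplies the fiber coordinates of $\mathcal{O}(-k)^{\oplus r}$ by $e^{s_{a,i}/2}\to\infty$. So if $K\subset X^\circ$ is compact, the sets $g_i^{-1}(K)$ stay in a fixed compact subset of $X^\circ$. Also $\omega_i-(g_i^{-1})^*\hat\omega$ is $\ddbar$ of a function which tends to zero uniformly. In the limit we get
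\begin{equation}\label{lower}
\omega_\rho\geq c_K\,\pi^*\omega_\beta\quad\text{on the interior of }K.
\end{equation}

We check that $H'\not\subset V$. On each slice $\{z\}\times B'$ with $z\notin Z$, the forms $(g_i^{-1})^*\omega$ are bounded in $C^\infty$. Since the $\hat\phi_i$ are bounded, $\hat\vp_i$ has bounded oscillation on the slice. Now $\hat\vp_i\to-\infty$ at each point of $V$ by Hartogs' lemma, while $\hat\vp_i$ stays bounded at each point outside $V$. So $V\cap X^\circ$ is a union of slices. Every slice meets $H'$ and $V\neq X$, so $H'\not\subset V$.

Near a general point of $H'$, choose coordinates with $H'=\{z_1=0\}$. There $\rho$ is continuous, and \eqref{lower} gives
$$\partial_1\partial_{\bar1}\rho\geq c|z_1|^{2\beta-2}.$$
The right hand side is not in $L^q$ if $q\geq1/(1-\beta)$. Moreover, the mean of $\rho$ over the circle $|z_1|=\tau$ exceeds its value at the center by at least $c'\tau^{2\beta}$. This rules out $C^\alpha$ for $\alpha>2\beta$.
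\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let bars denote averages over the polytope of $X$. They can be computed on the region $0\leq x\leq r+1$, $0\leq y\leq r'+1$, $x+y\geq r$, with the weight
\begin{equation}\label{dh}
x^{r-1}(1+kx)^{rk}\,x'^{\,r'-1}(1+k'x')^{r'k'}.
\end{equation}
By symmetry, the numbers $\ell_a(b)$ are
\begin{equation}\label{list}
\frac{\bar x}{r},\quad\frac{1+k\bar x}{1+kr},\quad r+1-\bar x,\quad\frac{\bar x'}{r'},\quad\frac{1+k'\bar x'}{1+k'r'},\quad\bar y,\quad\bar x+\bar y-r,
\end{equation}
where the second entry is omitted if $k=0$. Proposition \ref{crit} applies when the first entry is strictly the largest, and then $R=r/\bar x$.

For (a), take $(r,k,r',k')=(1,0,1,1)$, so that $B=\mathbb{CP}^1$, $B'=\mathbb{F}_1$ and $H'=C$. The region is the square $[0,2]^2$ minus the triangle $x+y<1$, and the weight is $3-y$. The weighted integrals of $1$, $x$ and $y$ are
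$$8-\frac43=\frac{20}3,\qquad 8-\frac{11}{24}=\frac{181}{24},\qquad\frac{20}3-\frac5{12}=\frac{25}4.$$
So $\bar x=181/160$ and $\bar y=150/160$, and the list \eqref{list} reads
$$\frac{181}{160},\quad\frac{139}{160},\quad\frac{170}{160},\quad\frac{165}{160},\quad\frac{150}{160},\quad\frac{171}{160}.$$
Hence $R=\beta=160/181$, and $1/(1-\beta)=181/21<9$. For $n>3$, take the product with $\mathbb{CP}^{n-3}$ and its K\"ahler-Einstein metric. The value of $R$ is unchanged, and the solutions of \eqref{ma} are pulled back from the threefold.

For (b), take $r'=r+1$ and $k'=k$. As $k\to\infty$, the weight \eqref{dh} concentrates at $(x,y)=(r+1,0)$. So the first entry of \eqref{list} tends to $1+1/r$. The second lies strictly between $1$ and the first. The fourth and fifth are at most $1+1/(r+1)$, and the remaining three tend to $0$, $0$ and $1$. Thus Proposition \ref{crit} applies for large $k$, with $R\to r/(r+1)$ and $\beta\to1/(r+1)$. Choosing first $r$ and then $k$ large makes $2\beta<\alpha$ and $1/(1-\beta)<p$.
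\end{proof}

\end{document}
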